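# Stochastic Scheduling on Unrelated Machines Is Polylogarithmically Hard to Approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scheduling of independent stochastic jobs on $m$ unrelated machines to minimize the expected makespan. We use the classical model, in which a non-preemptive policy starts jobs over time and learns their sizes only by running them. Constant-factor approximations are known for deterministic jobs, and for the best fixed assignment of stochastic jobs. Against the best policy, the known ratio is $O(\log m/\log\log m)$. We prove that a polylogarithmic loss is unavoidable: for some constant $c>0$, there is no $(\log m)^c$-approximation unless NP has quasi-polynomial time algorithms. This holds even if each size takes at most two values, and it determines the approximability of the problem as $(\log m)^{\Theta(1)}$. We also show, unconditionally, that revealing each size as soon as the job is assigned can lower the optimum by a factor $(\log m)^{\Omega(1)}$.

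## 1 Introduction

Makespan minimization on unrelated machines has a $2$-approximation when job sizes are known [LST90]. We ask how much of this guarantee survives when only their distributions are known.

There are $m$ machines, job $j$ has random size $X_{ij}$ on machine $i$, and different jobs are independent. Following Möhring, Radermacher and Weiss [MRW84], a solution is a *scheduling policy*. At any time it may start jobs on idle machines, using what it has observed so far. A started job runs to completion. The goal is to minimize $\mathbb E[C_{\max}]$, the expected time at which the last job finishes.

The simplest policies fix an assignment of jobs to machines in advance. Kleinberg, Rabani and Tardos [KRT00] approximated the best fixed assignment within a constant factor on identical machines. Gupta, Kumar, Nagarajan and Shen [GKNS21] did so on unrelated machines. They also showed that the best fixed assignment can be worse than the best policy by a factor $\Omega(\log m/\log\log m)$. So their algorithm leaves open how well one can compete with policies.

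On identical machines, list scheduling [Gra66] is within a factor $2$ of the best policy. On unrelated machines, the known ratio is $O(\log m/\log\log m)$. It is due to Eberle, Gupta, Megow, Moseley and Zhou [EGMMZ25] and is achieved by a fixed assignment. We know of no published inapproximability bound beyond the constants inherited from the deterministic problem.

### 1.1 Results and Techniques

Our main result shows that no efficient policy can improve on this ratio by more than a fixed power.

**Theorem 1.** *There is a constant $c>0$ such that, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\mathrm{polylog}\,n})$, no polynomial-time algorithm approximates the optimal expected makespan on unrelated machines within a factor $(\log m)^c$. Unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(n^{\mathrm{polylog}\,n})$, no polynomial-time policy achieves this ratio. Approximating the optimum within any constant factor is NP-hard. All three statements hold even if every $X_{ij}$ takes at most two values.*

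The exponent $c$ is small, and we do not determine its best value.

The reduction uses one basic conflict: a machine that is stuck on a long job cannot stand in for another machine. Each job has fast *primary* machines, on which it occasionally runs long. It also has slow *backup* machines, on which it almost never does. The same machines play both roles for different jobs, and the sets of backups form a hypergraph.

Suppose the hypergraph has a suitable red/blue coloring. Then red machines can do the primary work while blue machines stay in reserve, and all kinds of jobs advance at the same rate.

Now suppose that every large set of vertices contains many hyperedges. Then a policy must work slowly, or risk having whole backup sets blocked, or first finish the jobs whose backups it wants to use. The third option neglects the other jobs. In each case a few long jobs suffice to isolate a group that has made very little progress for the time spent. That group faces a new copy of the same problem at the next level, and the delays add up.

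The main difficulty is the size of this recursion. The next level must be too slow for many groups together, yet fast enough for the few groups that reach it under the good policy. We let the groups share machines according to lines over a finite field. This allows the same probabilities at every level, so $\log m$ is only polynomial in the number of levels.

**Sequential policies.** A second notion of adaptivity is used in [GKNS21, EGMMZ25]. A *sequential policy* assigns jobs one at a time, sees each size immediately, and pays the maximum load. The two notions are within a factor $2$ of each other on identical machines. On unrelated machines they are far apart.

**Theorem 2.** *For infinitely many $m$, there are instances on which the optimal scheduling policy is worse than the optimal sequential policy by a factor $(\log m)^{\Omega(1)}$.*

Hence no lower bound that is valid for sequential policies can certify a ratio of $(\log m)^{o(1)}$ for scheduling policies. Our instances are easy for sequential policies, so Theorem 1 makes no claim about that model.

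### 1.2 Other Related Work

The fixed-assignment results have been extended to other norms of the load vector [Mol19, IS20]. Eberle et al. [EGMMZ25] gave a constant-factor sequential policy for related machines. Sagnol and Schmidt genannt Waldschmidt [SS21] studied scheduling policies with limited adaptivity on identical machines. Alemán Espinosa et al. [AGIOS26] studied a model with reserved machines.

Most approximation results for scheduling policies concern the sum of completion times [MSU99, SSU16]. For that objective, Moseley, Pruhs, Uetz and Zhou [MPUZ26] recently proved that exact optimization is #P-hard.

Several of our ingredients come from earlier work. Accumulating a loss along nested sub-instances is familiar from online load balancing [ANR95] and from the reductions of Chuzhoy and Naor [CN06]. Sandeep [San21] used hypergraph coloring to prove hardness of vector scheduling. Our hypergraph comes from the eight-query test of Guruswami, Harsha, Håstad, Srinivasan and Varma [GHHSV17], which builds on [GHS02], applied here to the ordinary long code. Lines over a finite field are the standard set system with small intersections [NW94].

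## 2 Preliminaries

Let $\mathrm{OPT}$ be the infimum of the expected makespan over all scheduling policies. Policies may be randomized and may leave machines idle.

In our instances a job is allowed on only some machines, called its *options*. On an option it is either *short*, with a known *base size* $b\in(0,1]$, or *long*, with size $2$. If it starts at time $s$, the policy learns which case holds at time $s+b$, and no earlier. We call $s+b$ the job's *reveal time*.

### 2.1 Scheduling Policies and Sequential Policies

Let $\mathrm{OPT}_{\rm seq}$ be the optimal expected maximum load of a sequential policy. A sequential policy can simulate a scheduling policy by assigning jobs in order of their start times. Hence $\mathrm{OPT}_{\rm seq}\le\mathrm{OPT}$.

Eberle et al. [EGMMZ25] compute a fixed assignment of expected makespan $O(\log m/\log\log m)\cdot\mathrm{OPT}_{\rm seq}$. A fixed assignment is also a scheduling policy, which gives the upper bound quoted in Section 1.

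### 2.2 A Hard Family of Hypergraphs

We use the standard consequence of the PCP theorem and parallel repetition.

**Theorem 3 (Label Cover [ALMSS98, Raz98, Fei98]).** *Given a 3SAT formula of size $n$ and $\sigma\in(0,1/2)$, one can construct the following in time $n^{O(\log(1/\sigma))}$: a biregular bipartite graph on $A\cup B$, label sets $\Sigma_A,\Sigma_B$ of size $\sigma^{-O(1)}$, and a map $\pi_{ab}:\Sigma_A\to\Sigma_B$ for each edge $ab$. If the formula is satisfiable, some labeling $\ell$ has $\pi_{ab}(\ell_a)=\ell_b$ on all edges. Otherwise, every labeling has this property on at most a $\sigma$ fraction of the edges.*

We need a quantitative form of the hardness of hypergraph coloring, and we include the short proof. Hyperedges may be repeated and are counted with multiplicity.

**Lemma 1 (Hard Hypergraphs).** *Given a formula of size $n$ and $\sigma\in(0,1/2)$, one can construct in time $n^{O(\log(1/\sigma))}2^{\sigma^{-O(1)}}$ a hypergraph $(V_0,E_0)$ with hyperedges of size at most $8$, and a partition of $V_0$ into pairs $\{v,\bar v\}$ of twins, such that:*

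*(a) If the formula is satisfiable, there is a red/blue coloring in which twins have different colors and every hyperedge has a blue vertex.*

*(b) If it is unsatisfiable, every set of $s|V_0|$ vertices contains at least $(s^8-\sigma)|E_0|$ hyperedges.*

**Proof.** Apply Theorem 3. The vertices are the pairs $(a,f)$ with $a\in A$ and $f:\Sigma_A\to\mathbb F_2$. The twin of $(a,f)$ is $(a,f+1)$.

There is one hyperedge for each outcome of the following uniform and independent choices. Pick $b\in B$ and $\phi:\Sigma_B\to\mathbb F_2$. For each $i\in\{0,1\}$, pick a neighbor $a_i$ of $b$ and functions $g_i,f_{i0},f_{i1},h_{i0},h_{i1}:\Sigma_A\to\mathbb F_2$. The hyperedge consists of the four pairs
$$(a_i,\ f_{ij}),\qquad \big(a_i,\ f_{ij}+(\phi+i)\circ\pi_{a_ib}+(g_i+j)\,h_{ij}\big),\qquad i,j\in\{0,1\}.$$

For (a), take a satisfying labeling $\ell$ and color $(a,f)$ by $f(\ell_a)$. Choose $i$ with $\phi(\ell_b)+i=1$, and then $j$ with $g_i(\ell_{a_i})+j=0$. The two vertices of pair $(i,j)$ have different colors.

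For (b), fix a set of density $s$, and let $I_a(f)$ indicate whether it contains $(a,f)$. For $\beta\subseteq\Sigma_A$, let $\chi_\beta(f)=(-1)^{\sum_{x\in\beta}f(x)}$, and let $\hat I_a(\beta)$ be the corresponding Fourier coefficient. For fixed $\psi$ and $g$,
$$\mathbb E_{f,h}\big[I_a(f)\,I_a(f+\psi+gh)\big]=\sum_\beta \hat I_a(\beta)^2\,\chi_\beta(\psi)\,\mathbf 1[g=0\text{ on }\beta].$$
Multiply this by the same expression for $g+1$, and average over $g$ and $a$. Given $b$ and $\phi$, the four vertices with index $i$ then lie in the set with probability $\sum_{\alpha\subseteq\Sigma_B}w_b(\alpha)\chi_\alpha(\phi+i)$, where
$$w_b(\alpha)=\mathbb E_{a\sim b}\sum_{\beta,\beta'}\hat I_a(\beta)^2\,\hat I_a(\beta')^2\,2^{-|\beta\cup\beta'|}.$$
The inner sum is over disjoint $\beta,\beta'$ for which $\alpha$ is the set of labels with an odd number of $\pi_{ab}$-preimages in $\beta\cup\beta'$. The numbers $w_b(\alpha)$ are nonnegative, and by Parseval's identity they sum to at most $1$. So the fraction of hyperedges inside the set is
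$$\mathbb E_b\sum_\alpha(-1)^{|\alpha|}w_b(\alpha)^2\ \ge\ \mathbb E_b\big[w_b(\emptyset)^2\big]-\mathbb E_b\Big[\max_{\alpha\ne\emptyset}w_b(\alpha)\Big].$$
Since $w_b(\emptyset)\ge\mathbb E_{a\sim b}\hat I_a(\emptyset)^4$, regularity and Jensen's inequality show that the first term is at least $s^8$.

To bound the second term, label $b$ by any element of a maximizing $\alpha$. Each $a$ draws $(\beta,\beta')$ with probability $\hat I_a(\beta)^2\hat I_a(\beta')^2$ and takes a uniform element of $\beta\cup\beta'$ as its label. It takes an arbitrary label if nothing is drawn or the union is empty. As $1/t\ge2^{-t}$, the expected fraction of satisfied edges is at least the second term. That term is therefore at most $\sigma$. $\square$

Both properties are preserved under taking disjoint copies of the hypergraph; for (b) this follows from the convexity of $s^8$.

### 2.3 From an Adversary to Random Sizes

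An *adversary* declares each started job short or long. It may postpone the decision, but must base it on the schedule strictly before the job's reveal time. The *weight* of a play is the product of the true probabilities of all the declared outcomes.

**Lemma 2 (Replication).** *Suppose an instance consists of $R$ blocks with disjoint sets of jobs and machines, and jobs are run only in their own block. Suppose that in each block some adversary forces makespan at least $G$ against every sequence of starts, always with a play of weight at least $\rho$. Then every policy has makespan at least $G$ with probability at least $1-(1-\rho)^R$.*

**Proof.** Fix the policy's random bits. Expose the true outcomes one at a time, in order of reveal times. Call a block *matched* as long as its outcomes agree with the declarations of its adversary.

For a matched block $B$, let $f_B$ be $\rho$ divided by the weight of the play so far. For any other block, let $f_B=0$. Then $f_B\in[0,1]$.

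Suppose the next outcome belongs to a matched block $B$, and the declared value has probability $\theta$. Then $f_B$ becomes $f_B/\theta$ with probability $\theta$ and $0$ otherwise, and no other block changes. Hence $\prod_B(1-f_B)$ is a nonnegative martingale with initial value $(1-\rho)^R$. It ends at $1$ if no block stays matched, so that event has probability at most $(1-\rho)^R$. $\square$

## 3 Hardness of Makespan Minimization

Theorem 1 follows from this reduction.

**Proposition 1.** *Given a 3SAT formula of size $n$ and an integer $G\ge4$, one can construct in time $n^{G^{O(1)}}$ an instance in which each size takes at most two values, such that:*

*(i) if the formula is satisfiable, then $\mathrm{OPT}\le7$;*

*(ii) otherwise, every policy has makespan at least $G$ with probability at least $1-1/e$.*

We describe the instance in §3.1, prove (i) in §3.2, and prove (ii) in §3.3.

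### 3.1 The Instance

**Parameters.** Set
$$\eta=\frac1{10G},\qquad \tau=\frac{\eta^9}{2},\qquad L=\frac G\tau+1,\qquad K=\frac{10L}{\eta\tau},\qquad k=32LG,$$
and let $Q$ be a prime between $8k^2/\eta$ and $16k^2/\eta$. The numbers $L,K,k,Q$ are integers of size $G^{O(1)}$. They satisfy
$$K\ge2L,\qquad Q\ge 2L/\eta,\qquad Q\ge2/\eta^9. \tag{1}$$

**The hypergraph.** Apply Lemma 1 with $\sigma=\eta^8$. By taking disjoint copies we may assume $|V_0|\ge3Q$.

Let $\Lambda$ be the set of the $Q^2$ affine functions $\mathbb F_Q\to\mathbb F_Q$, which we call *lines*. Take one disjoint copy of the hypergraph for each line. This gives a hypergraph $(V,E)$ with $V=V_0\times\Lambda$ and $E=E_0\times\Lambda$, which still satisfies Lemma 1.

For $w\in V$, let $\deg(w)$ be the number of hyperedges containing $w$. Let $y(w)\in\mathbb F_Q$ be the slope of the line that indexes the copy containing $w$. Twins have the same value of $y$, and each value is taken by exactly $|V|/Q$ vertices.

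**Jobs.** We first describe one block. It has $K$ jobs, numbered $1,\dots,K$, for each sequence $(x_1,\dots,x_L)\in(V\times E)^L$. The jobs numbered $c$ form *slice* $c$.

A *group of depth $r$* consists of all jobs with given values of $x_1,\dots,x_r$. It has
$$N_r=K(|V||E|)^{L-r}$$
jobs. Its *children* are the groups of depth $r+1$ that it contains. The whole block is the group of depth $0$, and we write $N=N_0$.

**Machines.** For each group $g$ of depth $r-1$, where $1\le r\le L$, and each $w\in V$, we specify a machine $M(g,w)$ of *level $r$*.

The group of depth $0$ has $|V|$ distinct machines of its own.

For a deeper group $g$, write its last fixed coordinate as $(v,(e,\lambda))$, with $e\in E_0$ and $\lambda\in\Lambda$. The $Q^2$ groups obtained by varying only $\lambda$ form the *family* of $g$. Each family owns $Q|V|$ machines, indexed by $V\times\mathbb F_Q$. We let $M(g,w)$ be the machine $\big(w,\lambda(y(w))\big)$ of the family of $g$.

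Two distinct lines agree in at most one point. So two groups of one family share the machine for $w$ for at most one value of $y(w)$. Groups of different families share no machines.

**Options and sizes.** Consider a job that lies in the group $g$ of depth $r-1$ and has $x_r=(v,h)$. Its *backups* at level $r$ are the machines $M(g,w)$ with $w\in h$. Its *primaries* at level $r$ are $M(g,v)$ and $M(g,\bar v)$, except that a backup never counts as a primary. So a job has at most $10$ options at each level.

Let $p=N^{-2}$ and $q=p^{Q^2}$. The job's size on an option $M(g,w)$ is given by the following table.

| role | base size | probability of being long |
|---|---|---|
| primary | $\dfrac{\lvert V\rvert}{N_{r-1}}$ | $p$ |
| backup | $\dfrac{8\lvert E\rvert}{\eta\,N_{r-1}\deg(w)}$ | $q$ if $r<L$, and $0$ if $r=L$ |

All base sizes are at most $1$, because $N_{r-1}\ge K|V||E|$. On every machine that is not an option, the job has deterministic size $G$.

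The instance consists of $R=q^{-15LG}$ disjoint blocks. We have $\log N=G^{O(1)}\log n$ and $\log R=30Q^2LG\log N$. Hence the instance can be written down in time $n^{G^{O(1)}}$.

The *rate* of a machine in a role is the reciprocal of its base size in that role. Its *total rate* is the sum over the roles it has.

**Observation 1 (Rates).** *Let $g$ be a group of depth $r-1$.*

*(a) The machines $M(g,w)$ have combined primary rate $N_{r-1}$ and combined backup rate at most $\eta N_{r-1}$.*

*(b) If $r\ge2$, the machines of the family of $g$ have combined total rate at most $2QN_{r-1}$.*

*(c) The machines of levels above $r$ that are options for jobs of $g$ have combined total rate at most $\eta N_{r-1}$.*

**Proof.** Part (a) follows from $\sum_w\deg(w)\le8|E|$. Part (b) follows from (a), since a family has $Q$ machines for each vertex.

For (c), fix a level $j>r$. The groups of depth $j-1$ inside $g$ form $N_{r-1}/(Q^2N_{j-1})$ families. By (b), their machines have combined total rate at most $2N_{r-1}/Q$. Sum over $j$ and use (1). $\square$

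### 3.2 The Satisfiable Case

Fix the coloring from Lemma 1(a), and give $M(g,w)$ the color of $w$. For each hyperedge $h$, fix a blue vertex $w(h)\in h$.

**Intuition.** Red machines act only as primaries and blue machines only as backups. A job moves to the next level only when a blue machine runs a long job, which is very rare. The slices follow each other through the levels in a pipeline, so visiting many levels takes almost no extra time.

**The Policy.** All blocks are run in parallel. Time is divided into slots of length $2/K$.

In a slot, each machine starts the jobs offered to it one after another, as long as their base sizes fit in the slot. Once a machine meets a long job, it is *retired* and starts no more jobs in any slot.

For each slice $c$ and level $r$, the jobs of slice $c$ that are still unstarted are treated as follows.

1. *Slot $c+2r-1$.* Call a group of depth $r-1$ *active* if it contains such a job. Consider such a job in group $g$ with $x_r=(v,h)$. Offer it to the red machine among $M(g,v)$ and $M(g,\bar v)$, provided that this machine is one of its primaries and is not shared with another active group.
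2. *Slot $c+2r$.* If the job is still unstarted, offer it to $M(g,w(h))$.

There are at most $K+2L\le2K$ slots. So the slots end by time $4$, and every job started in them finishes by time $6$. Any jobs left at time $6$ are run one at a time, within their block, on level-$1$ options.

**The Analysis.** We may generate the sizes from independent uniform variables $U_j\in[0,1]$, so that job $j$ is long exactly when $U_j$ is below the relevant probability. Call a block *good* if at most $kQ^2$ of its jobs have $U_j<p$ and at most $k$ have $U_j<q$.

A block fails to be good with probability at most
$$(Np)^{kQ^2}+(Nq)^k\le2q^{k/2}=2q^{16LG}.$$
By a union bound,
$$\Pr[\text{some block is not good}]\le 2q^{LG}\le\frac1{2N}. \tag{2}$$

**Lemma 3 (No Overload).** *In a good block, for every slice and level, each family has at most $k$ active groups. Moreover, the base sizes offered to any machine in a slot sum to at most $2/K$.*

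**Proof.** Fix a slice and use induction on the level $r$. At level $1$ there is only one group.

Assume the bound on active groups at level $r$. A red machine is offered jobs from one group and two values of $v$. These are at most $2N_{r-1}/(K|V|)$ jobs, whose base sizes sum to at most $2/K$.

Next fix an active group $g$ and a hyperedge $h$. A job of $g$ with $x_r=(v,h)$ can reach step 2 only for one of three reasons.

- Its red machine is shared with another active group. This accounts for at most $k$ values of $y(v)$, and so at most $k|V|/Q$ values of $v$.
- Its red machine is retired by the end of step 1. This accounts for at most $2kQ^2$ values of $v$.
- Its red machine is one of its backups. This accounts for at most $16$ values of $v$.

Since $|V|\ge3Q^3$, these are at most $2k|V|/Q$ values of $v$ in total. Each pair $(v,h)$ contributes at most $N_{r-1}/(K|V||E|)$ jobs of the slice.

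A blue machine for vertex $w$ serves at most $k$ active groups and $\deg(w)$ hyperedges. So the base sizes offered to it sum to at most
$$k\cdot\deg(w)\cdot\frac{2k|V|}{Q}\cdot\frac{N_{r-1}}{K|V||E|}\cdot\frac{8|E|}{\eta N_{r-1}\deg(w)}=\frac{16k^2}{\eta QK}\le\frac2K.$$

It follows that a job leaves level $r$ unstarted only if $M(g,w(h))$ is retired. Consider a family of groups of depth $r$. Its members have the same parent $g$, and their hyperedges lie in different copies of $(V_0,E_0)$. So they use different machines $M(g,w(h))$. Blue machines run only backup jobs, and hence at most $k$ of them are ever retired. Thus at most $k$ members of the family are active at level $r+1$. $\square$

No blue machine of level $L$ is ever retired. By Lemma 3, a good block therefore finishes by time $6$. Any block finishes by time $6+2N$. By (2), the expected makespan is at most $7$, which proves Proposition 1(i).

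### 3.3 The Unsatisfiable Case

A job started on a machine that is not one of its options makes the makespan at least $G$. So we may assume that the policy never does this. By Lemma 2, it suffices to give an adversary for one block whose plays have weight at least $1/R$.

The *progress* of a set of jobs at time $t$ is the fraction of them started at or before $t$. The adversary declares jobs short unless stated otherwise. When it *jams* a machine at time $t$, it declares long every job started there after $t$, until its last stage ends.

**Intuition.** The adversary follows a chain of nested groups, moving down one level per stage. The options of the current group at the earlier levels are all jammed. The later levels are too slow to matter, so real progress requires the primaries of the current level. By Lemma 1(b), using many of them at once puts many backup sets at risk.

**The Adversary.** Stage $1$ starts at time $0$ with the group of depth $0$. In general, stage $r$ starts at a time $t_0$ with a group $g$ of depth $r-1$, whose options at all levels below $r$ are jammed. Let $\ell$ be the progress of $g$ at time $t_0$.

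Let $S(t)$ be the set of vertices $w$ such that, at time $t$, machine $M(g,w)$ is running a job of $g$ as a primary and that job's reveal time is later than $t$. Call a hyperedge $h$ *fresh* at time $t$ if the jobs of $g$ with $x_r\in V\times\{h\}$ have progress at most $\ell+\eta$. The stage proceeds as follows.

1. Look for the first time $t\in[t_0,t_0+\tau]$ at which at least $\eta^8|E|$ hyperedges are both fresh and contained in $S(t)$. If there is no such time, the stage ends at $t_1=t_0+\tau$.
2. Otherwise, there are $e\in E_0$ and a set $\Lambda'$ of at least $\eta^8Q^2$ lines such that, for all $\lambda\in\Lambda'$, the hyperedge $(e,\lambda)$ is fresh and contained in $S(t)$. Do the following.
   - Declare long the jobs now running on the machines $M(g,w)$, for all vertices $w$ of these hyperedges.
   - Choose $v\in V$ such that the union $F$ of the children $(v,(e,\lambda))$ of $g$, over $\lambda\in\Lambda'$, has progress at most $\ell+\eta$. Such a $v$ exists by averaging.
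   - Jam $M(g,v)$ and $M(g,\bar v)$. The stage ends at $t_1=t+1$.
3. At time $t_1$, choose a child of $g$ with least progress. If $t_1\ge G$, stop. Otherwise jam the child's options at level $r$, and start stage $r+1$ with this child.

The first time in step 1 is well defined, because the quantities involved are right-continuous step functions of $t$. The declarations in step 2 are legal, because they precede the reveal times. Each stage lasts between $\tau$ and $1+\tau$. So there are at most $G/\tau=L-1$ stages, and the last one ends before time $G+2$.

**Lemma 4 (Little Progress per Stage).** *The child chosen in stage $r$ has progress at most $\ell+5\eta(t_1-t_0)$ at time $t_1$.*

**Proof.** We will count the jobs of a set $J$ that start in a half-open interval of length at most $1$. Here $J$ is $g$ or $F$.

On each machine, set aside the last such job. Jobs with the same sequence $(x_1,\dots,x_L)$ have the same options, so at most $10L|J|/K=\eta\tau|J|$ jobs are set aside.

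Every other job lies entirely within the interval. So its size is less than $2$, and it is not on a machine that was already jammed when the interval began. The number of these jobs is at most the length of the interval times the combined rate of the remaining machines.

*Case 1: the stage ends in step 2.* We count the starts of $F$ in $(t,t+1]$.

All jobs of $F$ have the same primaries at level $r$, apart from those that count as backups, and these machines are jammed. So are the options of $F$ at earlier levels. Each level-$r$ backup of $F$ is running a long job that started after time $t-1$, so it starts nothing in the interval.

The level-$(r+1)$ options of $F$ belong to a single family. By Observation 1(b) and (1), their combined rate is at most
$$2QN_r\le\eta\cdot\eta^8Q^2N_r\le\eta|F|.$$
By Observation 1(c), applied to each child in $F$, the later levels have combined rate at most $\eta|F|$.

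Including the jobs set aside, the progress of $F$ at time $t_1$ is at most $\ell+4\eta$. Some child in $F$ has at most this progress, and $t_1-t_0\ge1$.

*Case 2: the stage ends in step 1.* We count the starts of $g$ in $(t_0,t_1]$.

The jobs set aside, the level-$r$ backups, and the later levels each add at most $\eta\tau$ to the progress of $g$. The last two bounds come from Observation 1(a) and (c). Every other job runs on a level-$r$ primary and keeps its vertex in $S(t)$ for time $|V|/N_{r-1}$. So the progress of $g$ at time $t_1$ is at most
$$\ell+3\eta\tau+\int_{t_0}^{t_1}\frac{|S(t)|}{|V|}\,dt. \tag{3}$$

Let $\mu$ be the fraction of hyperedges that are not fresh at time $t_1$. Progress never decreases, so at most this fraction is not fresh at any earlier time.

Suppose $\mu\le\eta^8$. Then throughout the stage $S(t)$ contains at most $2\eta^8|E|$ hyperedges. Lemma 1(b) gives $(|S(t)|/|V|)^8\le3\eta^8$, and so $|S(t)|\le2\eta|V|$. By (3), the progress of $g$ is at most $\ell+5\eta\tau$, and some child has at most this progress.

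Suppose instead that $\mu>\eta^8$. By (3), the progress of $g$ is at most $\ell+2\tau=\ell+\eta^9$. If every child had progress above $\ell$, then the hyperedges that are not fresh would raise the progress of $g$ above $\ell+\mu\eta>\ell+\eta^9$. This is a contradiction, so some child has progress at most $\ell$. $\square$

At time $0$ each machine starts at most one job, so the block has progress at most $10L/K\le\eta$. By Lemma 4, the child chosen in the last stage has progress at most
$$\eta+5\eta(G+2)=\frac{5G+11}{10G}<1$$
at a time $t_1\ge G$. Some job is thus still unstarted at time $G$, and the makespan is at least $G$.

**Lemma 5 (Weight).** *Every play of the adversary has weight at least $q^{15LG}=1/R$.*

**Proof.** At most $12$ machines are jammed per stage, all of them at levels below $L$. A job on such a machine is long with probability at least $q$. Each of these machines starts at most $G$ long jobs while jammed, since the stages end before time $G+2$ and $G\ge4$. Jamming therefore contributes a factor of at least $q^{12LG}$.

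Step 2 declares at most $8Q^2$ primary jobs long per stage. This contributes at least $p^{8Q^2L}=q^{8L}\ge q^{2LG}$.

The short jobs contribute at least $(1-p)^N\ge1/2\ge q^{LG}$. $\square$

By Lemma 2, every policy has makespan at least $G$ with probability at least $1-(1-1/R)^R\ge1-1/e$. This proves Proposition 1(ii).

### 3.4 Proof of Theorem 1

Proposition 1 separates $\mathrm{OPT}\le7$ from $\mathrm{OPT}\ge G/2$. For constant $G$ it runs in polynomial time, so every constant factor is NP-hard.

Now take $G=\lceil\log n\rceil$. The reduction runs in time $2^{(\log n)^C}$ for an absolute constant $C$, and so $G\ge(\log m)^{1/C}$. Let $c=1/(2C)$. For large $n$ we have $7(\log m)^c\le G/10$. Hence an algorithm that approximates $\mathrm{OPT}$ within $(\log m)^c$ decides 3SAT in quasi-polynomial time.

Given a polynomial-time policy with this ratio, simulate it on sampled sizes. If the formula is satisfiable, Markov's inequality shows that its makespan reaches $G$ with probability at most $1/10$. Otherwise this probability is at least $1-1/e$. Repeating the simulation decides 3SAT with bounded error in quasi-polynomial time. This completes the proof of Theorem 1.

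## 4 Comparison with Sequential Policies

The coloring was needed only because a machine running a long primary job is unavailable as a backup for a while. A sequential policy does not have to wait for it.

**Lemma 6.** *Every instance constructed in §3.1 has $\mathrm{OPT}_{\rm seq}\le8$, whether or not the formula is satisfiable.*

**Proof.** Fix any vertex $w(h)$ in each hyperedge $h$. Process the levels in order, treating all slices together. Call a group of depth $r-1$ active if it has an unassigned job when level $r$ begins.

At level $r$, consider an unassigned job of group $g$ with $x_r=(v,h)$. Assign it to $M(g,v)$ if that machine is one of its primaries, is not shared with another active group, and has not yet received a long primary job. Otherwise assign it to $M(g,w(h))$, unless that machine has already received a long backup job. In the remaining case, pass the job to the next level. All jobs are assigned by the end of level $L$.

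In a good block, the counting in Lemma 3 applies with the $K$ slices added together. Each family has at most $k$ active groups, since a job is passed on only after a long backup job. Each machine receives primary jobs of total base size at most $1$, backup jobs of total base size at most $2$, and at most two long jobs. Its load is therefore at most $7$.

In any block, all loads are at most $2N$. By (2), the expected maximum load is at most $8$. $\square$

To prove Theorem 2, fix an unsatisfiable formula and let $G$ grow. Then $m\to\infty$ and $\log m\le G^{O(1)}$. Proposition 1 and Lemma 6 give
$$\frac{\mathrm{OPT}}{\mathrm{OPT}_{\rm seq}}\ \ge\ \frac G{16}\ =\ (\log m)^{\Omega(1)}.$$
By §2.1 this ratio is always $O(\log m/\log\log m)$, so its worst-case value is $(\log m)^{\Theta(1)}$.
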